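\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\kk}{{\mathbb K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nine points which project to a complete intersection]{Nine points which project to a complete intersection of cubics, and octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiantini and Migliore proved that, in characteristic $0$, nine points spanning $\pp^3$ have a general projection which is a complete intersection of two cubics if and only if they form a $(3,3)$-grid. We give a short elementary proof. We find a plane containing exactly three of the points, and show that when it is placed at infinity the other six are the vertices of a centrally symmetric octahedron. Applying this fact twice gives the coordinates of all nine points. The same argument shows that the theorem holds in every characteristic except $3$, where it has exactly one exception.
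\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof of the classification of the sets of nine points in $\pp^3$ whose general projection to a plane is a complete intersection of two cubics.

Polizzi \cite{P} asked for non-degenerate finite sets in $\pp^3$ whose general projection is a complete intersection, and Panov answered with the example of grids. A \emph{$(3,3)$-grid} is the set of nine points in which three pairwise skew lines meet three other pairwise skew lines, each line of the first triple meeting each line of the second. Chiantini and Migliore showed that for two cubics there is no other example.

\begin{theorem}[{\cite[Theorem 5.12]{CM}}] \label{main}
Let $Z\subset\pp^3$ be a non-degenerate set of $9$ points, over a field of characteristic $0$. The general projection of $Z$ to a plane is a complete intersection of two cubics if and only if $Z$ is a $(3,3)$-grid.
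\end{theorem}

Sets whose general projection is a complete intersection are now called \emph{geproci}. Both the monograph \cite{book} and the recent survey \cite{F} refer to \cite{CM} for Theorem \ref{main}, and we know of no other proof. The argument in \cite{CM} relies on a study of the possible $h$-vectors of $Z$, and on a classification of the sets with an unexpected quadric cone, obtained from the infinitesimal Bertini principle. It produces three collinear points by excluding eight cases, according to the number of points on a twisted cubic or on a plane, and then analyzes three lines covering $Z$.

The proof below needs none of these steps. It uses only B\'ezout's theorem, Chasles' theorem on cubics through eight points, and semicontinuity of rank. Instead of looking for a line with three points of $Z$, we look for a \emph{plane} with only three. Such a plane forces a central symmetry of the remaining six points (Proposition \ref{octa}). Two such planes determine $Z$ up to three scalars $t_1,t_2,t_3$, each equal to $0$ or $1$, with $t_1+t_2+t_3=3$. The solution $(1,1,1)$ is the grid.

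The idea of moving the center of projection onto a plane, or onto the intersection of two planes, is taken from \cite{CM}, where instances of our Lemma \ref{planes} occur inside the proof. The locus of centers from which six points project into a conic is the classical Weddle surface. It is applied to geproci sets in \cite[Chapter 2]{book}, which also treats reducible Weddle surfaces, such as that of three pairs of points on concurrent lines. Proposition \ref{octa} goes in the converse direction: it recovers that configuration from a plane in the Weddle surface.

In section \ref{background} we fix notation and recall the classical facts we need. Section \ref{plane section} deals with the plane sections of $Z$, and section \ref{octa section} with the octahedron. Theorem \ref{main} is proved in section \ref{proof section}. Section \ref{char section}, which is not needed for the theorem, extends the result to positive characteristic.

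\section{Notation and background} \label{background}

We work over an infinite field $\kk$. Its characteristic plays no role until the end of section \ref{proof section}. We write $\langle X\rangle$ for the linear span of $X$, and $\pi_P$ for the projection to $\pp^2$ from a point $P$. Conics and cubics may be reducible or non-reduced.

\begin{lemma} \label{classical}
In $\pp^2$ the following hold.
\begin{itemize}
\item[(a)] Five points, no four of them collinear, lie on only one conic.
\item[(b)] Let $X$ be a set of nine points which is a complete intersection of two cubics. Then no four points of $X$ are collinear, and if six of them lie on a conic, the other three are collinear.
\end{itemize}
\end{lemma}

\begin{proof}
These facts are classical. Part (a) and the first claim of (b) follow from B\'ezout's theorem. So does the fact that a conic contains at most six points of $X$, since some cubic through $X$ has no component in common with it. Chasles' theorem \cite[Theorem CB3]{EGH} states that a cubic through eight points of $X$ contains the ninth. Apply it to the union of the conic and the line through two of the remaining points.
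\end{proof}

\begin{remark} \label{semicont}
The forms of degree $d$ defining cones with vertex $P$ are the fibers of a vector bundle on $\pp^3$, and evaluation at a finite set $X$ is a map of bundles. For $P\notin X$ its kernel is the space of forms of degree $d$ vanishing on $\pi_P(X)$. Hence the dimension of this space can only go up when $P$ is specialized.
\end{remark}

\emph{From now on, $Z\subset\pp^3$ is a non-degenerate set of nine points whose general projection is a complete intersection of two cubics.} By Lemma \ref{classical}(b), no four points of $Z$ are collinear. By Remark \ref{semicont}, $\pi_P(Z)$ lies on at least a pencil of cubics for \emph{every} $P\notin Z$.

\section{Plane sections of $Z$} \label{plane section}

Let $H$ be a plane, let $Y=Z\setminus H$, and let $P$ be a general point of $H$. Then $P$ lies on no secant line of $Z$ and on no plane spanned by points of $Y$. So $\pi_P$ is injective on $Z$, and points of $Y$ have collinear images only if they are collinear. The image of $H$ is a line $\ell$ which misses $\pi_P(Y)$.

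\begin{lemma} \label{planes}
\begin{itemize}
\item[(a)] No plane contains exactly four points of $Z$.
\item[(b)] If a plane $H$ contains exactly three points of $Z$, then $\pi_P(Z\setminus H)$ lies on a conic for every $P\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $P$ general in $H$, with the notation above. If $H$ contains exactly four points of $Z$, every cubic through $\pi_P(Z)$ contains $\ell$. So the five points of $\pi_P(Y)$ lie on a pencil of conics, contradicting Lemma \ref{classical}(a).

If $H$ contains exactly three, some cubic through $\pi_P(Z)$ passes through a fourth point of $\ell$, and so contains $\ell$. The residual conic contains $\pi_P(Y)$. Remark \ref{semicont} extends the conclusion to all $P\in H$.
\end{proof}

\begin{definition}
A plane is \emph{ordinary} if it contains exactly three points of $Z$, and these are not collinear.
\end{definition}

\begin{lemma} \label{exists}
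There is an ordinary plane.
\end{lemma}

\begin{proof}
If not, then by Lemma \ref{planes}(a) every plane spanned by points of $Z$ contains at least five of them. Fix such a plane and a point $z\in Z$ outside it. At most three other points of $Z$ are outside it, so one of the lines joining $z$ to the points of $Z$ in the plane, say $L$, contains only two points of $Z$.

The planes through $L$ divide the other seven points into groups of at least three. Since $Z$ is non-degenerate, there are exactly two groups $U$ and $V$, with $|U|=3$ and $|V|=4$. A line through $z$ contains at most two points of $U$, and $|U|$ is odd. So for some $u\in U$ the line $\langle z,u\rangle$ contains only two points of $Z$. Take any $v\in V$. The plane $\langle z,u,v\rangle$ meets $\langle L,U\rangle\cup\langle L,V\rangle$, which contains $Z$, in the lines $\langle z,u\rangle$ and $\langle z,v\rangle$. It therefore contains at most four points of $Z$, a contradiction.
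\end{proof}

\section{The octahedron} \label{octa section}

Given a plane $H=\{h=0\}$, we identify $\pp^3\setminus H$ with the affine space $\{h=1\}\subset\kk^4$. Its points can then be added as vectors of $\kk^4$, and two planes are \emph{parallel} if they cut the same line on $H$.

\begin{proposition} \label{octa}
Let $H=\{h=0\}$ be an ordinary plane, and let $Y=Z\setminus H$.
\begin{itemize}
\item[(a)] Some plane contains exactly three points of $Y$.
\item[(b)] If a plane contains exactly three points $b_1,b_2,b_3$ of $Y$, then they span it, and the other three points of $Y$ can be numbered so that
\[
b_1+c_1=b_2+c_2=b_3+c_3 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We first show that \emph{$Y$ is not contained in a plane and has no three collinear points.} For $P$ general in $H$, the set $\pi_P(Y)$ lies on a conic by Lemma \ref{planes}(b). If $Y$ is contained in a plane, it follows that $Y$ itself lies on a conic. If three points of $Y$ are collinear, their line projects to a component of the conic containing no further point of $\pi_P(Y)$, so the other three points of $Y$ are collinear too. In both cases the projection of $Y$ from a general point of $\pp^3$ lies on a conic. Then $Z\cap H$ is collinear by Lemma \ref{classical}(b), which is false.

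For (a), consider the planes through two points $y,y'\in Y$. If none contains exactly three points of $Y$, they divide the other four into two pairs. Then the plane through $y$ and one point of each pair contains exactly three.

For (b) we use the following property.
\begin{itemize}
\item[$(*)$] \emph{If a plane $\Pi$ contains exactly three points of $Y$, then the other three span a plane parallel to $\Pi$.}
\end{itemize}
Indeed, let $P$ be a general point of the line $\Pi\cap H$. The line $\pi_P(\Pi)$ contains three distinct points of $\pi_P(Y)$, so it is a component of the conic given by Lemma \ref{planes}(b). The other three points of $Y$ project into the residual line, so their plane contains $P$. Hence it contains $\Pi\cap H$.

Now let $B=\{b_1,b_2,b_3\}$ and $C=Y\setminus B$. By $(*)$, these are triangles in distinct parallel planes. Let $\{i,j,k\}=\{1,2,3\}$. The planes through $b_i,b_j$ divide the three points of $C$ into at least two groups, so one point is alone in its group. Call it $c_k$. By $(*)$, the plane $\langle b_i,b_j,c_k\rangle$ is parallel to the plane through $b_k$ and the other two points of $C$. Intersecting these planes with $\langle B\rangle$ and $\langle C\rangle$ respectively, we see that the side of $C$ opposite to $c_k$ is parallel to the side of $B$ opposite to $b_k$. In particular $c_1,c_2,c_3$ are distinct.

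Work modulo the vector $b_i-b_j$, so that $b_i\equiv b_j$ and $c_i\equiv c_j$. The two pairs of parallel planes
\[
\langle B\rangle \parallel \langle C\rangle, \qquad \langle b_i,b_j,c_k\rangle \parallel \langle c_i,c_j,b_k\rangle
\]
become the sides of a parallelogram with consecutive vertices $b_i,b_k,c_i,c_k$. Thus
\[
b_1+c_1\equiv b_2+c_2\equiv b_3+c_3 \pmod{\kk\,(b_i-b_j)}.
\]
This holds for the two independent vectors $b_1-b_2$ and $b_1-b_3$, so the three sums are equal.
\end{proof}

\section{The $3\times3$ case} \label{proof section}

\begin{proof}[Proof of Theorem \ref{main}]
The two triples of lines of a grid project, from a general point, to two cubics without common components through nine distinct points. By B\'ezout's theorem these points are their complete intersection.

Conversely, let $Z$ be as in section \ref{background}. By Lemma \ref{exists} there is an ordinary plane $H=\{h=0\}$. Put $A=Z\cap H$. By Proposition \ref{octa}, the set $Y=Z\setminus H$ consists of points
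\[
b_1,\ b_2,\ b_3,\qquad c_1=m-b_1,\quad c_2=m-b_2,\quad c_3=m-b_3,
\]
where $h(b_i)=1$, $h(m)=2$, and $m,b_1,b_2,b_3$ is a basis of $\kk^4$.

Each of the four planes
\[
\langle b_1,b_2,b_3\rangle,\quad \langle c_1,b_2,b_3\rangle,\quad \langle b_1,c_2,b_3\rangle,\quad \langle b_1,b_2,c_3\rangle
\]
contains exactly three points of $Y$. Any two of them meet outside $H$, so they cut four distinct lines on $H$. The triangle $A$ has only three sides, so one of these planes contains at most one point of $A$. By Lemma \ref{planes}(a) it contains none, and so it is ordinary. Exchanging some $b_k$ with $c_k$ if necessary, we may assume that it is $\langle b_1,b_2,b_3\rangle$.

Let $x_0,x_1,x_2,x_3$ be the coordinates in the basis $m,b_1,b_2,b_3$. We apply Proposition \ref{octa}(b) again, now to the ordinary plane $\{x_0=0\}$. The points of $Z$ outside it are those of $A$ together with $c_1,c_2,c_3$, and $H$ contains exactly three of them. Note that $x_0(c_i)=1$. So we can write $A=\{a_1,a_2,a_3\}$, with $x_0(a_i)=1$, in such a way that $a_i+c_i$ does not depend on $i$. Then $a_i-b_i$ does not depend on $i$ either, that is,
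\begin{equation} \label{coords}
a_i=b_i+m-t_1b_1-t_2b_2-t_3b_3 \qquad (i=1,2,3)
\end{equation}
for some $t_1,t_2,t_3\in\kk$.

For $k=1,2,3$, the plane $\{x_k=0\}$ contains exactly four points of $Y$. By Lemma \ref{planes}(a) it must contain some $a_i$, and $x_k(a_i)$ is either $-t_k$ or $1-t_k$. Together with $h(a_i)=0$, this gives
\begin{equation} \label{three}
t_1,t_2,t_3\in\{0,1\},\qquad t_1+t_2+t_3=3 .
\end{equation}
In characteristic $0$ it follows that $t_1=t_2=t_3=1$. Then \eqref{coords} says that $a_i+b_j=c_k$ whenever $\{i,j,k\}=\{1,2,3\}$. Hence every row and every column of
\[
\begin{matrix}
a_1 & b_2 & c_3\\
b_3 & c_1 & a_2\\
c_2 & a_3 & b_1
\end{matrix}
\]
consists of three collinear points. If two rows were coplanar, their plane would contain every column, and so all of $Z$. Thus the rows span pairwise skew lines, and likewise the columns. So $Z$ is a $(3,3)$-grid.
\end{proof}

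\section{Positive characteristic} \label{char section}

Everything up to \eqref{three} is valid in any characteristic, so the proof gives a little more. In characteristic $3$, consider the set
\[
Z_0=\{\,b_i+sm \mid i=1,2,3,\ s\in\mathbb F_3\,\},
\]
where $m,b_1,b_2,b_3$ is a basis of $\kk^4$. It has only three collinear triples, so it is not a grid. Its general projection is nevertheless a complete intersection of two cubics: this is the case $q=N=3$ of \cite[Theorem 3.4]{AS}. The next statement shows that there is no other exception.

\begin{corollary}
Let $\kk$ be algebraically closed of characteristic $p>0$, and let $Z\subset\pp^3$ be a non-degenerate set of $9$ points whose general projection is a complete intersection of two cubics. Then either $Z$ is a $(3,3)$-grid, or $p=3$ and $Z$ is projectively equivalent to $Z_0$.
\end{corollary}

\begin{proof}
Up to renumbering, \eqref{three} has only two solutions besides $(1,1,1)$. The first is $(1,0,0)$, with $p=2$. In this case the plane $\{x_1+x_2=0\}$ meets $Z$ exactly in $a_1,a_2,b_3,c_3$, contradicting Lemma \ref{planes}(a). The second is $(0,0,0)$, with $p=3$. In this case $a_i=b_i+m$ and $-c_i=b_i-m$, so $Z=Z_0$.
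\end{proof}

\begin{thebibliography}{9}

\bibitem{book}
L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg and J.~Szpond,
\emph{Configurations of points in projective space and their projections},
arXiv:2209.04820 (2022).

\bibitem{AS}
L.~Chiantini, {\L}.~Farnik, G.~Favacchio, B.~Harbourne, J.~Migliore, T.~Szemberg and J.~Szpond,
\emph{Interpolation on concurrent lines and the geproci property in positive characteristic},
arXiv:2609.03024 (2026).

\bibitem{CM}
L.~Chiantini and J.~Migliore,
\emph{Sets of points which project to complete intersections, and unexpected cones},
Trans. Amer. Math. Soc. \textbf{374} (2021), 2581--2607.

\bibitem{EGH}
D.~Eisenbud, M.~Green and J.~Harris,
\emph{Cayley--Bacharach theorems and conjectures},
Bull. Amer. Math. Soc. \textbf{33} (1996), 295--324.

\bibitem{F}
G.~Favacchio,
\emph{When is the general projection of a finite set of points a complete intersection?},
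arXiv:2612.14960 (2026).

\bibitem{P}
F.~Polizzi, MathOverflow Question 67265 (2011), with an answer by D.~Panov.

\end{thebibliography}

\end{document}
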